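\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A short proof of the vanishing capillary limit for the compressible Navier-Stokes-Korteweg system in a bounded interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ling, Wen and Zhao proved convergence rates for the vanishing capillary limit of the isentropic Navier-Stokes-Korteweg system in a bounded interval with large initial data, by means of a boundary layer expansion. We give a short proof of their theorem. Under its hypotheses the limiting Navier-Stokes flow preserves the Neumann condition for the density, so the boundary layer profiles are identically zero. A linear change of unknowns then turns the error system into two weakly coupled heat equations, and one contraction argument gives existence, uniqueness and convergence on any finite time interval. The $L^\infty$ rates improve to $\epsilon$ for the velocity and the density, and to $\epsilon^{3/4}$ for the density gradient.
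\end{abstract}

{\noindent\small\textbf{Keywords:} Navier-Stokes-Korteweg system, vanishing capillary limit, boundary layer, effective velocity.}

\vspace{2mm}
{\noindent\small\textbf{AMS Subject Classification (2020):} 35Q35, 35B25, 76N10.}

\section{Introduction}

Korteweg \cite{K1901} modelled capillarity by letting the stress of a fluid depend on derivatives of its density, and Dunn and Serrin \cite{DS} gave the model a thermodynamic basis. In the interval $I=(0,1)$, with unit viscosity, pressure $\rho^\gamma$ ($\gamma>1$) and constant capillary coefficient $\epsilon\in(0,1]$, the resulting Navier-Stokes-Korteweg (NSK) system is
\begin{equation}\label{NSK}
\left\{\begin{aligned}
&\rho^\epsilon_t+(\rho^\epsilon u^\epsilon)_x=0,\\
&\rho^\epsilon u^\epsilon_t+\rho^\epsilon u^\epsilon u^\epsilon_x+[(\rho^\epsilon)^\gamma]_x=u^\epsilon_{xx}+\epsilon\rho^\epsilon\rho^\epsilon_{xxx},\\
&(\rho^\epsilon,u^\epsilon)|_{t=0}=(\rho_0^\epsilon,u_0^\epsilon),\qquad (\rho^\epsilon_x,u^\epsilon)|_{x=0,1}=(0,0).
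\end{aligned}\right.
\end{equation}
Its formal limit as $\epsilon\to0$ is the Navier-Stokes system, which has no boundary condition for the density:
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&\rho u_t+\rho uu_x+(\rho^\gamma)_x=u_{xx},\\
&(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad u|_{x=0,1}=0.
\end{aligned}\right.
\end{equation}

For the Cauchy problem, Bian, Yao and Zhu \cite{BYZ} justified the limit, with rates, for small smooth solutions in $\mathbb R^3$. On the line, with density-dependent coefficients, Burtea and Haspot \cite{BH} treated discontinuous limit densities, and Chen and Zhao \cite{CZ} obtained rates for large solutions of the quantum Navier-Stokes equations. The joint limit of vanishing viscosity and capillarity was studied by Charve and Haspot \cite{CH}.

For bounded domains, local strong solutions at fixed capillarity were constructed by Kotschote \cite{K2008}. The work closest to ours is that of Ling, Wen and Zhao \cite{LWZ}. They proved that solutions of \eqref{NSK} converge to large solutions of \eqref{NS} on any finite time interval. Their $L^\infty$ rates are $\epsilon^{7/8}$ for the velocity, $\epsilon^{1/2}$ for the density, and $\epsilon^{1/2}$ for the density gradient after subtraction of a boundary layer. Their proof, the only one we know of, uses four profiles at each endpoint, two further correctors, seven coupled energy estimates and the continuation of a local solution. Our purpose is to prove the same theorem with no correctors and with one energy estimate for a scalar heat equation.

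The rest of this section states the result, derives the error system and explains the method. Section \ref{sec2} shows that the profiles vanish and gives the scalar estimate. Section \ref{sec3} contains the contraction argument. No result of \cite{LWZ} is used.

\subsection*{Notation}

\noindent(1) Function spaces are over $I$ unless stated otherwise, and $\|\cdot\|$ is the norm of $L^2(I)$.\\[1mm]
(2) For $0<\tau\le T$ we write $L^2_\tau H^k=L^2(0,\tau;H^k)$ and $X_\tau=C([0,\tau];H_0^1)\cap L^2_\tau H^2$.\\[1mm]
(3) Constants $C$ may depend on $T$, $\gamma$, $(\rho_0,u_0)$ and the number $C_0$ in \eqref{data}. They do not depend on $\epsilon$ or $\tau$, nor on the parameters $\kappa$ and $\lambda$ of Section \ref{sec2}.

\subsection{Boundary layer equations}

The theorem of \cite{LWZ} involves two profiles, $\rho^{B,1}(x/\sqrt\epsilon,t)$ and $\rho^{b,1}((x-1)/\sqrt\epsilon,t)$. They are defined by the problem
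\begin{equation}\label{layer}
\left\{\begin{aligned}
&B_t+y\,u_x(j,t)B_y+[\gamma\rho^\gamma+u_x](j,t)\,B=\rho^2(j,t)B_{yy},\\
&B(y,0)=0,\qquad B_y(0,t)=-\rho_x(j,t).
\end{aligned}\right.
\end{equation}
Here $B=\rho^{B,1}$ corresponds to $j=0$ and $y>0$, and $B=\rho^{b,1}$ to $j=1$ and $y<0$. We take solutions with $\sqrt{1+y^2}\,B\in L^2(0,T;H^2_y)\cap H^1(0,T;L^2_y)$ on the relevant half-line. This class contains the one used in \cite{LWZ}.

\subsection{Well-posedness}

The assumptions on the data are those of \cite{LWZ}.
\begin{itemize}
\item[(H1)] $(\rho_0,u_0)\in H^6\times(H^6\cap H_0^1)$ and $\inf\rho_0>0$. The initial values of $u_t$ and $u_{tt}$, computed from \eqref{NS}, vanish at $x=0,1$.
\item[(H2)] $(\rho_0^\epsilon,u_0^\epsilon)\in H^2\times H_0^1$, $\inf\rho_0^\epsilon>0$ and $\partial_x\rho_0^\epsilon|_{x=0,1}=0$.
\item[(H3)] $\partial_x\rho_0|_{x=0,1}=0$.
\end{itemize}

We quote one result, the global regularity of the limit system.

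\begin{Proposition}[see \cite{DWZ}]\label{propNS}
Under {\rm(H1)}, problem \eqref{NS} has a unique global classical solution. For every $T>0$ it satisfies $\rho,u\in C([0,T];H^3)$ and $\inf_{I\times[0,T]}\rho>0$.
\end{Proposition}

\begin{Remark}
Ding, Wen and Zhu \cite{DWZ} obtain $\rho\in C^1([0,T];H^3)$ and $u\in H^1(0,T;H^3)$, and they allow vacuum. The lower bound follows from $\inf\rho_0>0$ by integrating the mass equation along particle paths, since $u_x$ is bounded.
\end{Remark}

As in \cite{LWZ}, a \emph{strong solution} of \eqref{NSK} on $[0,\tau]$ is a solution with
\[
\rho^\epsilon\in C([0,\tau];H^2)\cap L^2_\tau H^3,\qquad \inf_{I\times[0,\tau]}\rho^\epsilon>0,\qquad u^\epsilon\in X_\tau .
\]
Its existence and uniqueness will be proved together with the convergence.

\subsection{Main result}

\begin{Theorem}\label{main}
Assume {\rm(H1)--(H3)}, and suppose that for some $m\ge2$ and $C_0>0$,
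\begin{equation}\label{data}
\|\rho_0^\epsilon-\rho_0\|_{H^2}^2+\|u_0^\epsilon-u_0\|_{H^1}^2\le C_0\epsilon^m .
\end{equation}
For every $T\in(0,\infty)$ there is $\epsilon_1>0$ such that, for $0<\epsilon<\epsilon_1$, problem \eqref{NSK} has a unique strong solution on $[0,T]$, and
\begin{equation}\label{rates}
\left\{\begin{aligned}
&\sup_{t\in[0,T]}\|u^\epsilon-u\|_{L^\infty}\le C\epsilon,\\
&\sup_{t\in[0,T]}\|\rho^\epsilon-\rho\|_{L^\infty}\le C\epsilon,\\
&\sup_{t\in[0,T]}\|\rho^\epsilon_x-\rho_x-\sqrt\epsilon(\rho^{B,1}+\rho^{b,1})_x\|_{L^\infty}\le C\epsilon^{3/4}.
\end{aligned}\right.
\end{equation}
Moreover, $\rho^{B,1}\equiv0$ and $\rho^{b,1}\equiv0$.
\end{Theorem}

\begin{Remark}
Theorem 1.1 of \cite{LWZ}, where $(\rho,u)$ is written $(\rho^{I,0},u^{I,0})$, assumes $m>2$ and has $C\epsilon^{7/8}$, $C\epsilon^{1/2}$, $C\epsilon^{1/2}$ on the right of \eqref{rates}. It is therefore contained in Theorem \ref{main}. In particular, the two rates $\epsilon^{1/2}$, which are described there as optimal, can be improved.
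\end{Remark}

\begin{Remark}
Condition {\rm(H3)} is not an additional restriction. It enters the theorem of \cite{LWZ} through Proposition 1.3 of that paper. It also follows from {\rm(H2)} and \eqref{data} on letting $\epsilon\to0$, because $H^2\subset C^1([0,1])$.
\end{Remark}

\subsection{Error system}\label{secerror}

Let $D=\partial_t+u\partial_x$ and $h(s)=\frac{\gamma}{\gamma-1}s^{\gamma-1}$, and set
\begin{equation}\label{unknowns}
r=\rho^\epsilon-\rho,\qquad w=u^\epsilon-u,\qquad \psi=r_x+\rho^2w .
\end{equation}
The difference of the two mass equations is
\begin{equation}\label{mass}
r_t+(ur+\rho w+rw)_x=0,
\end{equation}
and its $x$-derivative is
\begin{equation}\label{massx}
Dr_x=-\rho w_{xx}-2u_xr_x-u_{xx}r-2\rho_xw_x-\rho_{xx}w-(rw)_{xx}.
\end{equation}
Next divide each momentum equation by its density and subtract. Since $r_{xxx}=\psi_{xx}-(\rho^2w)_{xx}$, the result is $Dw-\rho^{-1}w_{xx}=\epsilon\psi_{xx}+G$, where
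\begin{equation}\label{G}
G=\epsilon\rho_{xxx}-\epsilon(\rho^2w)_{xx}-w(u+w)_x-[h(\rho+r)-h(\rho)]_x+\Big(\frac1{\rho+r}-\frac1\rho\Big)(u+w)_{xx}.
\end{equation}
As $D\rho=-\rho u_x$, it follows that
\begin{equation}\label{rho2w}
D(\rho^2w)=\rho w_{xx}+\epsilon\rho^2\psi_{xx}+\rho^2G-2u_x\rho^2w .
\end{equation}
The terms $\rho w_{xx}$ cancel in the sum of \eqref{massx} and \eqref{rho2w}. Thus $V=(\psi,w)$ satisfies
\begin{equation}\label{error}
\left\{\begin{aligned}
&D\psi-\epsilon\rho^2\psi_{xx}=F,\\
&Dw-\rho^{-1}w_{xx}=\epsilon\psi_{xx}+G,\\
&V|_{t=0}=V^{\rm in}:=\big((\rho_0^\epsilon-\rho_0)_x+\rho_0^2(u_0^\epsilon-u_0),\ u_0^\epsilon-u_0\big),
\end{aligned}\right.
\end{equation}
with
\begin{equation}\label{F}
F=\rho^2G-2u_x\psi-u_{xx}r-2\rho_xw_x-\rho_{xx}w-(rw)_{xx}.
\end{equation}
By (H2) and (H3), $V^{\rm in}\in H_0^1\times H_0^1$. Since mass is conserved, $r$ is recovered from $V$ through
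\begin{equation}\label{recover}
r_x=\psi-\rho^2w,\qquad \int_Ir\dd x=\mu:=\int_I(\rho_0^\epsilon-\rho_0)\dd x .
\end{equation}
From now on \eqref{recover} defines $r$ for an arbitrary pair $V$. Then $F=F(V)$ and $G=G(V)$, and \eqref{error} is a closed system.

\subsection{Difficulties and main ideas}

The first difficulty is that \eqref{NSK} has one more boundary condition than \eqref{NS}. However, at each endpoint $\rho_x$ solves a homogeneous linear ordinary differential equation in time, so (H3) persists. Hence $\psi$ and $w$ both vanish on the boundary and nothing has to be corrected. A similar persistence of a boundary condition is familiar from the inviscid limit with slip conditions on a flat wall; see \cite{XX}.

The second difficulty is the coupling through $\rho w_{xx}$ and $\epsilon r_{xxx}$, and it is removed by the choice of $\psi$. Up to the factor $\rho^2$ and a term of order zero in $r$, this unknown is the linearization of the effective velocity $u+\rho_x/\rho^2$. That quantity goes back to Kanel' \cite{Kanel} and to Bresch and Desjardins \cite{BD}, and effective velocities are applied to capillary fluids in \cite{CH,BH,CZ}. In \eqref{error}, the dissipation of the first equation controls $\epsilon\psi_{xx}$ in $L^2_TL^2$, which is exactly what the second equation needs. This takes the place of the separate estimate for the third derivative of the density in \cite{LWZ}. The remaining terms are small or of lower order, and we absorb the latter with an exponential weight in time, as in Bielecki \cite{B}.

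\section{Preliminaries}\label{sec2}

The hypotheses of Theorem \ref{main} are in force from here on, and $T$ is fixed.

\begin{Lemma}\label{wall}
We have $\rho_x(0,t)=\rho_x(1,t)=0$ for $t\in[0,T]$. Consequently $\rho^{B,1}\equiv0$ and $\rho^{b,1}\equiv0$.
\end{Lemma}

\begin{proof}
By Proposition \ref{propNS} and \eqref{NS}, $\rho\in C^1([0,T];H^2)$ and $u\in C^1([0,T];H_0^1)$. So every term in the momentum equation, and in the differentiated mass equation
\[
\rho_{xt}+u\rho_{xx}+2u_x\rho_x+\rho u_{xx}=0,
\]
is continuous on $[0,1]\times[0,T]$. At $x=0,1$ we have $u=u_t=0$, and the momentum equation reduces to $u_{xx}=\gamma\rho^{\gamma-1}\rho_x$. Therefore
\[
\partial_t\rho_x+(2u_x+\gamma\rho^\gamma)\rho_x=0\qquad\text{at }x=0,1,
\]
and (H3) gives the first assertion.

Problem \eqref{layer} now has zero initial and boundary data, so $B=0$ solves it. For any solution, multiplication by $B$ and integration over the half-line give
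\[
\frac12\frac{\mathrm d}{\mathrm dt}\|B\|_{L^2_y}^2+\rho^2(j,t)\|B_y\|_{L^2_y}^2=-\Big[\gamma\rho^\gamma+\frac12u_x\Big](j,t)\,\|B\|_{L^2_y}^2 .
\]
Hence $B=0$ by Gronwall's inequality.
\end{proof}

\begin{Lemma}\label{equiv}
Let $0<\tau\le T$. Formulas \eqref{unknowns} and \eqref{recover} give a one-to-one correspondence between strong solutions of \eqref{NSK} on $[0,\tau]$ and solutions $V\in X_\tau^2$ of \eqref{error} with $\inf(\rho+r)>0$.
\end{Lemma}

\begin{proof}
For a strong solution, $r_x$ vanishes at $x=0,1$ by Lemma \ref{wall}, so $V\in X_\tau^2$. The equations give $r_t\in L^2_\tau H^1$ and $w_t\in L^2_\tau L^2$, and the computation of Section \ref{secerror} is valid in $L^2_\tau L^2$.

Conversely, let $V\in X_\tau^2$ solve \eqref{error} with $\inf(\rho+r)>0$. By \eqref{recover} and Lemma \ref{wall}, the pair $(\rho+r,u+w)$ has the regularity, initial values and boundary values of a strong solution. Also $F,G\in L^2_\tau L^2$, so $V_t\in L^2_\tau L^2$ and $r_t\in L^2_\tau H^1$. The second equation of \eqref{error} gives the momentum equation of \eqref{NSK}, and also \eqref{rho2w}. Subtracting \eqref{rho2w} from the first equation gives \eqref{massx}. So the left side of \eqref{mass} is independent of $x$. Its integral over $I$ is zero, because $\int_Ir\dd x$ is constant and $u=w=0$ at $x=0,1$. Thus \eqref{mass} holds.
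\end{proof}

For $0<\kappa\le1$, $\lambda\ge1$ and $0<\tau\le T$, define
\[
|v|_\kappa^2=\|v\|^2+\kappa\|v_x\|^2,\qquad \|f\|_\lambda^2=\int_0^\tau e^{-2\lambda t}\|f\|^2\dd t,
\]
\[
[v]_\kappa^2=\sup_{t\in[0,\tau]}e^{-2\lambda t}|v|_\kappa^2+\int_0^\tau e^{-2\lambda t}\big(\lambda|v|_\kappa^2+\kappa^2\|v_{xx}\|^2\big)\dd t .
\]
Each $[\,\cdot\,]_\kappa$ is a complete norm on $X_\tau$. We shall use the next lemma with $\kappa=\epsilon$ and with $\kappa=1$.

\begin{Lemma}\label{heat}
Let $a=\rho^2$ or $a=\rho^{-1}$. For $v_0\in H_0^1$ and $f\in L^2_\tau L^2$, the problem
\[
Dv-\kappa av_{xx}=f,\qquad v|_{t=0}=v_0,
\]
has a unique solution $v\in X_\tau$. There is $\lambda_0\ge1$, depending only on $(\rho,u)$ and $T$, such that
\begin{equation}\label{heatest}
[v]_\kappa\le C\big(|v_0|_\kappa+\|f\|_\lambda\big)\qquad\text{for all }\lambda\ge\lambda_0 .
\end{equation}
\end{Lemma}

\begin{proof}
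A solution in $X_\tau$ has $v_t\in L^2_\tau L^2$, so we may multiply the equation by $v-\kappa v_{xx}$. Since $u=v=0$ at $x=0,1$,
\[
\frac12\frac{\mathrm d}{\mathrm dt}|v|_\kappa^2+\kappa^2\int_Iav_{xx}^2\dd x
=\frac12\int_Iu_x(v^2-\kappa v_x^2)\dd x+\kappa\int_Iavv_{xx}\dd x+\int_If(v-\kappa v_{xx})\dd x .
\]
The functions $u_x$ and $a$ are bounded, and $a_*:=\inf a>0$. Young's inequality therefore gives, for a suitable $\lambda_0$,
\[
\frac{\mathrm d}{\mathrm dt}|v|_\kappa^2+a_*\kappa^2\|v_{xx}\|^2\le\lambda_0|v|_\kappa^2+C\|f\|^2 .
\]
Multiply by $e^{-2\lambda t}$, integrate in time and use $2\lambda-\lambda_0\ge\lambda$. This proves \eqref{heatest}, and hence uniqueness.

For existence, take Galerkin approximations in the span of $\sin k\pi x$, $1\le k\le n$. This space is invariant under $1-\kappa\partial_x^2$, so the approximations satisfy \eqref{heatest}. For fixed $\kappa$ they are thus bounded in $L^2_\tau(H^2\cap H^1_0)$ and, by the equation, in $H^1(0,\tau;L^2)$. A weak limit solves the problem, and the intersection of these two spaces embeds in $X_\tau$.
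\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

Theorem \ref{main} will follow from a bound in Sobolev norms.

\begin{Theorem}\label{sobolev}
There is $\epsilon_1>0$ such that, for $0<\epsilon<\epsilon_1$, problem \eqref{NSK} has a strong solution on $[0,T]$ with
\begin{equation}\label{sobest}
\sup_{t\in[0,T]}\big(\|w\|_{H^1}+\|r\|_{H^1}+\sqrt\epsilon\,\|r\|_{H^2}\big)\le C\epsilon .
\end{equation}
Every strong solution with the same data on an interval $[0,T']\subset[0,T]$ is a restriction of this one.
\end{Theorem}

\subsection{Uniform estimates for the error system}

For $V=(\psi,w)$ put $N(V)=|\psi|_\epsilon+|w|_1$. Given two pairs $V_1$ and $V_2$, we write $\delta$ for the difference of corresponding quantities, as in $\delta F=F(V_1)-F(V_2)$. By \eqref{data},
\begin{equation}\label{small}
|\mu|+N(V^{\rm in})\le C\epsilon .
\end{equation}
Hence \eqref{recover} and Poincar\'e's inequality give
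\begin{equation}\label{rbound}
\|r\|_{H^1}+\sqrt\epsilon\,\|r\|_{H^2}\le C\big(N(V)+\epsilon\big),\qquad
\|\delta r\|_{H^1}+\sqrt\epsilon\,\|\delta r\|_{H^2}\le CN(\delta V).
\end{equation}

\begin{Lemma}\label{lip}
There is $\epsilon_0\in(0,1]$ such that the following holds for $\epsilon\le\epsilon_0$ at each time $t\in[0,T]$. If $V_1,V_2\in(H^2\cap H_0^1)^2$ and $N(V_i)\le\sqrt\epsilon$ for $i=1,2$, then $\rho+r_i\ge\frac12\inf\rho$ and
\begin{equation}\label{lipest}
\|\delta F\|+\|\delta G\|\le C\big(1+\|w_{1,xx}\|\big)N(\delta V)+C\sqrt\epsilon\,\|\delta w_{xx}\| .
\end{equation}
Moreover, $\|F(0)\|+\|G(0)\|\le C\epsilon$.
\end{Lemma}

\begin{proof}
By \eqref{rbound},
\begin{equation}\label{ball}
\|r_i\|_{H^1}+\|w_i\|_{H^1}\le C\sqrt\epsilon,\qquad \|r_i\|_{H^2}\le C .
\end{equation}
Since $H^1\subset L^\infty$, we get $\frac12\inf\rho\le\rho+r_i\le C$ if $\epsilon_0$ is small.

The functions $\rho$, $u$ and their first two $x$-derivatives are bounded. So the terms of \eqref{G} and \eqref{F} that are linear in $(\psi,w,r)$ contribute at most $CN(\delta V)+C\epsilon\|\delta w_{xx}\|$. Four nonlinear terms remain, and they satisfy
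\begin{align*}
\|\delta(ww_x)\|&\le C\big(\|w_1\|_{H^1}+\|w_2\|_{H^1}\big)\|\delta w\|_{H^1},\\
\|\delta[h(\rho+r)]\|_{H^1}&=\Big\|\delta r\int_0^1h'(\rho+r_2+\theta\,\delta r)\dd\theta\Big\|_{H^1}\le C\|\delta r\|_{H^1},\\
\Big\|\delta\Big[\Big(\frac1{\rho+r}-\frac1\rho\Big)(u+w)_{xx}\Big]\Big\|&\le C\|\delta r\|_{L^\infty}\big(1+\|w_{1,xx}\|\big)+C\|r_2\|_{L^\infty}\|\delta w_{xx}\|,\\
\|\delta(rw)\|_{H^2}&\le C\big(\|w_1\|_{H^1}\|\delta r\|_{H^2}+\|w_1\|_{H^2}\|\delta r\|_{H^1}\big)\\
&\quad+C\big(\|r_2\|_{H^1}\|\delta w\|_{H^2}+\|r_2\|_{H^2}\|\delta w\|_{H^1}\big).
\end{align*}
The second estimate uses that $H^1$ is an algebra. The last one uses $\delta(rw)=w_1\delta r+r_2\delta w$ and $\|fg\|_{H^2}\le C(\|f\|_{H^1}\|g\|_{H^2}+\|f\|_{H^2}\|g\|_{H^1})$. By \eqref{rbound} and \eqref{ball}, each right side is bounded by that of \eqref{lipest}. In particular, $\|w_1\|_{H^1}\|\delta r\|_{H^2}\le C\sqrt\epsilon\|\delta r\|_{H^2}\le CN(\delta V)$.

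Finally, for $V=0$ we have $r=\mu$, so
\[
G(0)=\epsilon\rho_{xxx}-[h'(\rho+\mu)-h'(\rho)]\rho_x-\frac{\mu u_{xx}}{\rho(\rho+\mu)},\qquad F(0)=\rho^2G(0)-\mu u_{xx}.
\]
Both are $O(\epsilon)$ in $L^2$, by \eqref{small} and Proposition \ref{propNS}.
\end{proof}

\subsection{Proof of Theorem \ref{sobolev}}

Let $\epsilon\le\epsilon_0$, $\lambda\ge\lambda_0$ and $0<\tau\le T$. Give $X_\tau^2$ the norm $\tn{V}=[\psi]_\epsilon+[w]_1$, and consider the closed ball
\[
\mathcal B_\tau=\{V\in X_\tau^2:\ \tn{V}\le R\},\qquad R=e^{-\lambda T}\sqrt\epsilon .
\]
Every $V\in\mathcal B_\tau$ satisfies
\begin{equation}\label{inball}
\sup_{t\in[0,\tau]}N(V)\le\sqrt\epsilon,\qquad \|w_{xx}\|_{L^2_\tau L^2}\le\sqrt\epsilon .
\end{equation}
So Lemma \ref{lip} applies at almost every time, and $F(V),G(V)\in L^2_\tau L^2$. Using Lemma \ref{heat}, define $\mathcal TV=(\hat\psi,\hat w)\in X_\tau^2$ by solving, in this order,
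\[
D\hat\psi-\epsilon\rho^2\hat\psi_{xx}=F(V),\qquad D\hat w-\rho^{-1}\hat w_{xx}=\epsilon\hat\psi_{xx}+G(V),
\]
with initial value $V^{\rm in}$. The fixed points of $\mathcal T$ are exactly the solutions of \eqref{error} in $\mathcal B_\tau$.

\medskip
\noindent\emph{Existence.} Apply \eqref{heatest} to $\hat\psi$ with $\kappa=\epsilon$, and then to $\hat w$ with $\kappa=1$. Since $\|\epsilon\hat\psi_{xx}\|_\lambda\le[\hat\psi]_\epsilon$, we obtain
\[
\tn{\mathcal TV}\le C\big(N(V^{\rm in})+\|F(V)\|_\lambda+\|G(V)\|_\lambda\big).
\]
The same argument applies to $\mathcal TV_1-\mathcal TV_2$, whose initial value is zero. Together with \eqref{lipest} it gives
\begin{align*}
\tn{\mathcal TV_1-\mathcal TV_2}&\le C\big(\|\delta F\|_\lambda+\|\delta G\|_\lambda\big)\\
&\le C\|e^{-\lambda t}N(\delta V)\|_{L^2(0,\tau)}
+C\|w_{1,xx}\|_{L^2_\tau L^2}\sup_{[0,\tau]}e^{-\lambda t}N(\delta V)
+C\sqrt\epsilon\,\|\delta w_{xx}\|_\lambda .
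\end{align*}
Now use \eqref{small}, \eqref{inball}, the last assertion of Lemma \ref{lip} and the definition of the norm. We find a constant $K$, independent of $\epsilon$, $\lambda$ and $\tau$, such that
\[
\tn{\mathcal T0}\le K\epsilon,\qquad
\tn{\mathcal TV_1-\mathcal TV_2}\le K\big(\lambda^{-1/2}+\sqrt\epsilon\big)\tn{V_1-V_2}\quad\text{for }V_1,V_2\in\mathcal B_\tau .
\]
Fix
\[
\lambda=\max\{\lambda_0,16K^2\},\qquad \epsilon_1=\min\{\epsilon_0,(4Ke^{\lambda T})^{-2}\}.
\]
For $\epsilon<\epsilon_1$ the Lipschitz constant of $\mathcal T$ is at most $\frac12$, and $K\epsilon\le R/4$. Hence, for every $\tau\le T$, the map $\mathcal T$ is a contraction of $\mathcal B_\tau$ into itself. Its unique fixed point satisfies
\begin{equation}\label{fixed}
\tn{V}\le2K\epsilon\le R/2 .
\end{equation}
Take $\tau=T$. By Lemmas \ref{lip} and \ref{equiv}, the fixed point $V$ yields a strong solution of \eqref{NSK} on $[0,T]$. By \eqref{fixed}, $N(V)\le2Ke^{\lambda T}\epsilon$ at all times, and \eqref{sobest} follows from \eqref{rbound}.

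\medskip
\noindent\emph{Uniqueness.} Let $\widetilde V\in X_{T'}^2$ correspond to a strong solution on $[0,T']$, and let $n(\tau)$ be the norm $\tn{\cdot}$ of its restriction to $[0,\tau]$. The function $n$ is continuous, and $n(0+)=N(V^{\rm in})\le\tn{\mathcal T0}\le R/4$. Whenever $n(\tau)\le R$, the restriction is the fixed point of $\mathcal T$ in $\mathcal B_\tau$, so $n(\tau)\le R/2$ by \eqref{fixed}. By continuity, $n(T')\le R/2$. Thus $\widetilde V$ and $V|_{[0,T']}$ are both fixed points in $\mathcal B_{T'}$, and they coincide. \qed

\subsection{Proof of Theorem \ref{main}}

Existence and uniqueness are part of Theorem \ref{sobolev}. The first two estimates in \eqref{rates} follow from \eqref{sobest} and the embedding $H^1\subset L^\infty$. Since $r_x(0,t)=0$, estimate \eqref{sobest} also gives
\[
\|\rho^\epsilon_x-\rho_x\|_{L^\infty}^2\le2\|r_x\|\,\|r_{xx}\|\le C\epsilon\cdot\epsilon^{1/2}.
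\]
By Lemma \ref{wall} both profiles vanish, so this is the third estimate in \eqref{rates}. \qed

\end{document}
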